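\documentclass{amsart}
\usepackage{a4wide}
\usepackage{amssymb}

\newcommand{\IR}{\mathbb R}
\newcommand{\IZ}{\mathbb Z}
\newcommand{\e}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\supp}{\operatorname{supp}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{problem}[theorem]{Problem}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title[The covariogram determines smooth convex bodies among measurable sets]{Every smooth convex body of positive curvature is\\ determined by its covariogram among all measurable sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract} We prove that a measurable subset of $\IR^n$ with the same covariogram as a smooth convex body of positive Gauss curvature coincides with this body, up to a translation, a point reflection and a null set. For such bodies this solves Matheron's covariogram problem in every dimension, with no convexity or regularity assumption on the competing set.
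\end{abstract}
\maketitle

\section{Introduction}

The {\em covariogram} of a set $X\subseteq\IR^n$ of finite Lebesgue measure $|X|$ is the function
$$g_X(x)=|X\cap(X+x)|,\qquad x\in\IR^n.$$
Its Fourier transform equals $|\widehat{\one_X}|^2$, so $g_X$ carries the same information as the diffraction image of $X$. Translations and point reflections of $X$ do not change $g_X$. In 1986 Matheron \cite{Mat} asked whether these are the only ambiguities in the class of convex bodies. The answer is affirmative in the plane (Averkov and Bianchi \cite{AB}), for polytopes in $\IR^3$ (Bianchi \cite{B09}), and, as was shown recently, for all convex bodies in $\IR^3$ (Liu, Lu, Sun and Yang \cite{LLSY}). For $n\ge4$ there are counterexamples \cite{B05}, but none among sufficiently smooth bodies of positive curvature \cite{B16}.

All these theorems compare two sets that are already known to be convex. A diffraction image does not come with this information, and non-convex sets with equal covariograms can be essentially different, see \cite{GGZ}. This leads to the following problem, studied in \cite{BBD} (see also the survey \cite{B23}).

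\begin{problem}\label{prob} Let $K\subset\IR^n$ be a convex body and $E\subseteq\IR^n$ be a measurable set with $g_E=g_K$. Is $E$ convex? Is it a translate of $K$ or of $-K$?
\end{problem}

Throughout the paper $n\ge2$, and sets that differ by a null set are identified.

\begin{definition} A convex body $K\subset\IR^n$ is called {\em strongly determined} if each measurable set $E\subseteq\IR^n$ with $g_E=g_K$ is a translate of $K$ or of $-K$.
\end{definition}

Centrally symmetric convex bodies are strongly determined by the Brunn--Minkowski inequality (Lemma~\ref{l:sym} below). Lawton \cite{Law} treated sets with a radial covariogram. Benassi, Bianchi and D'Ercole \cite{BBD} showed that a planar convex body is determined within certain classes of planar non-convex sets. We know of no earlier result on Problem~\ref{prob} for non-symmetric bodies in dimension $n\ge3$.

A convex body is of class $C^r_+$ if its boundary is a $C^r$-hypersurface with positive Gauss curvature. Our main theorem solves Problem~\ref{prob} for the class $C^\infty_+$ in all dimensions.

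\begin{theorem}\label{t:main} Every convex body of class $C^\infty_+$ in $\IR^n$ is strongly determined.
\end{theorem}

\begin{corollary} Let $K$ be a convex body of class $C^\infty_+$ and $f:\IR^n\to[0,1]$ be an integrable function with $|\widehat f|=|\widehat{\one_K}|$. Then $f$ is the indicator of a translate of $K$ or of $-K$.
\end{corollary}

Indeed, $\int f=|K|=\int f^2$ by Plancherel's theorem, so $f$ is an indicator. In dimension three much less smoothness is needed.

\begin{theorem}\label{t:three} Every convex body of class $C^2_+$ in $\IR^3$ is strongly determined.
\end{theorem}

We do not settle Problem~\ref{prob} for arbitrary convex bodies.

Two known theorems reduce our task to proving the convexity of the competing set. The first is a special case of \cite[Theorem 1.1]{B16}, and the second is the main result of \cite{LLSY}.

\begin{theorem}[Bianchi]\label{t:B} If $K,H\subset\IR^n$ are convex bodies of class $C^\infty_+$ with $g_K=g_H$, then $H$ is a translate of $K$ or of $-K$.
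\end{theorem}

\begin{theorem}[Liu, Lu, Sun, Yang]\label{t:LLSY} If $K,H\subset\IR^3$ are convex bodies with $g_K=g_H$, then $H$ is a translate of $K$ or of $-K$.
\end{theorem}

So Theorem~\ref{t:main} is a consequence of Theorem~\ref{t:B} and the following statement.

\begin{theorem}\label{t:main2} If a measurable set $E\subseteq\IR^n$ has the covariogram of a convex body of class $C^\infty_+$, then $E$ is a convex body of class $C^\infty_+$.
\end{theorem}

Our strategy resembles Banakh's solution of Tingley's problem in dimension two \cite{Ban}. There a singularity of one unit sphere spoils the smoothness of a distance function, which is smooth when computed on the other sphere. This forces the chords in the singular direction into a special position. We use a similar comparison twice, with the covariogram in place of the metric. First, the jump of $\one_E$ at a boundary point is a singularity in the normal direction, and it forces the point onto a special chord of the convex hull $H$ of $E$. It follows that $E$ is obtained from $H$ by removing an interior cavity. Second, a non-empty cavity spoils the smoothness of the function $g_H-g_E$, whereas $g_H-g_K$ is smooth. The main work lies between these two steps: a measurable cavity could be too thin to leave a singularity, and we have to rule this out.

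Section~\ref{s:prep} contains the tools, Section~\ref{s:hull} deals with the convex hull, and Section~\ref{s:cav} with the cavity. Theorems~\ref{t:main2} and \ref{t:three} are proved in Sections~\ref{s:main} and \ref{s:three}.

\section{Preliminaries}\label{s:prep}

From now on $K\subset\IR^n$ is a convex body of class $C^2_+$ and $E$ is a measurable set with $g_E=g_K$. In particular, $|E|=|K|$. We put
$$N=\tfrac{n+1}2,\qquad \widehat f(\xi)=\int f(x)e^{-ix\cdot\xi}dx,\qquad F=\widehat{\one_K},\qquad G=\widehat{\one_E}.$$
The notation $O(t^{-\infty})$ means $O(t^{-L})$ for every $L$. For standard facts on convex bodies we refer to \cite{Sch}.

\subsection{Covariograms and convex hulls}

The support $\supp X$ of a measurable set $X$ consists of the points all of whose neighborhoods meet $X$ in positive measure. The support of $g_E$ is the closure of $\supp E-\supp E$, and the support of $g_K$ is the body $D=K-K$. So the convex hull $H$ of $\supp E$ is a convex body with
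$$E\subseteq H\quad\mbox{and}\quad H-H=D.$$
Denote by $h_L$ the support function of a convex body $L$ and put $w=h_D$. Then
$$w(\xi)=h_K(\xi)+h_K(-\xi)=h_H(\xi)+h_H(-\xi).$$
Directions will be represented by points of the hypersurface $\Gamma=\{u\in\IR^n:w(u)=1\}$. For $u\in\Gamma$ the function $x\mapsto h_H(u)-x\cdot u$ maps $H$ onto $[0,1]$.

\begin{lemma}\label{l:sym} If $K$ is centrally symmetric, then $E$ is a translate of $K$.
\end{lemma}

\begin{proof} The Brunn--Minkowski inequality gives $|E|\le|H|\le|\frac12D|=|K|=|E|$. Hence $E=H$, and by the equality case $H$ is a translate of $\frac12D$.
\end{proof}

\begin{lemma}\label{l:cap} There is $c>0$ such that for all $u\in\Gamma$ and all small $t>0$ the cap
$$H(u,t)=\{x\in H:h_H(u)-x\cdot u\le t\}$$
satisfies $|E\cap H(u,t)|\ge ct^N$.
\end{lemma}

\begin{proof} Let $x=(1-t)\nabla w(u)$. Since $x\cdot u=1-t$, the set $E\cap(E+x)$ lies in $H(u,t)$. So it suffices to show that $g_K(x)\ge ct^N$. The body $K$ contains balls of a fixed radius $r$ that touch its boundary at $\nabla h_K(u)$ and $\nabla h_K(-u)$. After the second ball is translated by $x$, the distance between the centers equals $2r-t/|u|+O(t^2)$. The intersection of these two balls lies in $K\cap(K+x)$ and has volume at least $ct^N$.
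\end{proof}

\begin{lemma}\label{l:gsmooth} If $L$ is a convex body of class $C^\infty_+$, then $g_L$ is $C^\infty$-smooth at every non-zero interior point $x$ of $L-L$.
\end{lemma}

\begin{proof} Equal outer normals at a common point of $\partial L$ and $\partial L+x$ would imply $x=0$. Opposite ones would imply $x\in\partial(L-L)$. So the two hypersurfaces are transversal. Near each common point their defining functions can be taken as two of the coordinates, depending smoothly on $x$. The assertion follows with the help of a partition of unity.
\end{proof}

\subsection{Sets of finite perimeter}\label{ss:BV}

Since $\|\one_E(\cdot+x)-\one_E\|_1=2(g_K(0)-g_K(x))=O(|x|)$, the set $E$ has finite perimeter. We recall De Giorgi's theorem \cite[Chapter 3]{AFP}. The distributional gradient of $\one_E$ equals $-\nu\,dS$, where $dS$ is the $(n-1)$-dimensional Hausdorff measure on the reduced boundary $\partial^*E$ and $\nu$ is the outer unit normal. For each $x\in\partial^*E$ the sets $(E-x)/r$ converge locally in measure, as $r\to0$, to the half-space with outer normal $\nu(x)$.

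\subsection{Symbols}

For $C,T>1$ let $\Omega(C,T)=\{z\in\mathbb C:\Re z>T,\ |\Im z|<C\log\Re z\}$. In this subsection and the next one $K$ is of class $C^\infty_+$, so $\Gamma$ is smooth.

\begin{definition} A function $a(z,u)$ is called a {\em symbol} if there are smooth functions $a_0,a_1,\dots$ on $\Gamma$ with the following property. For every $C$ there is $T$ such that on $\Omega(C,T)\times\Gamma$ the function $a$ is smooth, holomorphic in $z$, and
$$\partial_u^\alpha\Big(a(z,u)-\sum_{l<L}a_l(u)z^{-l}\Big)=O(|z|^{-L})\quad\mbox{for all $\alpha$ and $L$.}$$
The symbol is {\em elliptic} if $a_0$ has no zeros.
\end{definition}

By Cauchy's estimates the expansion can be differentiated in $z$. Sums, products and exponentials of symbols are symbols, and so are reciprocals of elliptic symbols. For any function $a$ we put $a^*(z,u)=\overline{a(\bar z,u)}$.

\begin{lemma}\label{l:two} Let $L$ be a convex body of class $C^\infty_+$ with $L-L=D$. There are elliptic symbols $a_L,b_L$ such that
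$$z^Ne^{izh_L(u)}\widehat{\one_L}(zu)=a_L(z,u)+e^{iz}b_L(z,u).$$
Their leading terms are $e^{i\pi N/2}\alpha_L(u)$ and $e^{-i\pi N/2}\alpha_L(-u)$. Here $\alpha_L(u)=c_n|u|^{-N}\kappa_L(u)^{-1/2}$, where $c_n>0$ and $\kappa_L(u)$ is the Gauss curvature at the point with outer normal $u$.
\end{lemma}

\begin{proof} We have $e^{izh_L(u)}\widehat{\one_L}(zu)=\int_0^1A(t,u)e^{izt}dt$, where $A(\cdot,u)$ is the density of the image of the Lebesgue measure on $L$ under the map $x\mapsto h_L(u)-x\cdot u$. The function $A$ is smooth for $0<t<1$, and $A(t,u)=A(1-t,-u)$. By the Morse lemma, near $t=0$ it is the product of $t^{N-1}$ and a smooth function of $(t,u)$, whose value at $t=0$ is a constant multiple of $|u|^{-N}\kappa_L(u)^{-1/2}$.

Split the integral by a smooth function $\chi$ which equals $1$ near $0$ and vanishes near $1$. On $\Omega(C,T)$ we have $|e^{\pm izt}|\le|z|^C$ for $t\in[0,1]$. Therefore integration by parts gives
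$$\int_0^1\chi(t)t^{N-1+l}e^{izt}dt=\Big(\int_0^\infty t^{N-1+l}e^{-t}dt\Big)(-iz)^{-N-l}+O(|z|^{-\infty}).$$
It also shows that Taylor remainders of sufficiently high order contribute arbitrarily high negative powers of $|z|$. The same applies to the derivatives in $u$ and to the endpoint $t=1$.
\end{proof}

\subsection{Zeros of Fourier transforms}

Put $x_m=2\pi m+\pi(N-1)$ and $y(u)=\log\big(\alpha_K(-u)/\alpha_K(u)\big)$. Taking the logarithm of $-b_K/a_K$, we can write
$$a_K+e^{iz}b_K=a_K\cdot(1-e^{i\omega}),$$
where $\omega(z,u)-z$ is a symbol with leading term $\pi(1-N)-iy(u)$. By Rouch\'e's theorem, for large $m$ the equation $\omega=2\pi m$ has a unique solution $z_m(u)$ in $\Omega(C,T)$, and this solution is simple. The implicit function theorem gives
\begin{equation}\label{eq:zm}
z_m(u)=x_m+iy(u)+O(1/m)\quad\mbox{and}\quad\partial_u^\alpha(z_m-x_m)=O(1)\quad\mbox{for all }\alpha,
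\end{equation}
uniformly in $u\in\Gamma$. Kobayashi's description of the zero set \cite{Kob} (see also \cite[\S4]{B16}) says that there are no other large zeros.

\begin{theorem}[Kobayashi]\label{t:Kob} Outside a bounded set independent of $u\in\Gamma$, the zeros of the function $z\mapsto F(zu)$ are exactly the points $z_m(u)$ and $-\overline{z_m(u)}$.
\end{theorem}

We also need a product formula from \cite{Tit}.

\begin{theorem}[Titchmarsh]\label{t:Tit} Let $A$ be an integrable function with $\int A\ne0$ whose support has convex hull $[0,1]$. Then
$$\int_0^1A(t)e^{izt}dt=e^{iz/2}\Big(\int_0^1A(t)\,dt\Big)\lim_{R\to\infty}\prod_{|\zeta|<R}(1-z/\zeta),$$
where $\zeta$ runs over the zeros of the left-hand side, counted with multiplicities.
\end{theorem}

\section{The convex hull and special directions}\label{s:hull}

In this section and the next one we assume that $K$ is of class $C^\infty_+$ and is not centrally symmetric. By Minkowski's uniqueness theorem, the function $y$ is not identically zero. Fix a large $m_0$ and put $T_0=x_{m_0}-\pi$.

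\begin{lemma}\label{l:pattern} There are numbers $\e_m\in\{0,1\}$, $m\ge m_0$, independent of $u$, with the following property. Put $\zeta_m=z_m$ if $\e_m=0$ and $\zeta_m=\overline{z_m}$ if $\e_m=1$. Then for every $u\in\Gamma$ the zeros of $z\mapsto G(zu)$ with $|z|\ge T_0$ are simple and are exactly the points $\zeta_m(u)$ and $-\overline{\zeta_m(u)}$ for $m\ge m_0$. None of them lies on the circle $|z|=T_0$.
\end{lemma}

\begin{proof} Since $|F|=|G|$ on $\IR^n$, we have $G(zu)\overline{G(\bar zu)}=F(zu)\overline{F(\bar zu)}$. By Theorem~\ref{t:Kob}, for each $m\ge m_0$ the function $G(zu)$ has exactly one zero in the pair $\{z_m(u),\overline{z_m(u)}\}$, and this zero is simple. The remaining zeros with $|z|\ge T_0$ come from the symmetry $z\mapsto-\bar z$. The last assertion follows from (\ref{eq:zm}).

For a unit vector $v$ put $Z_m(v)=z_m(v/w(v))/w(v)$. This is a simple zero of $z\mapsto F(zv)$, continuous in $v$, so it is real-analytic in $v$. The product of the real-analytic functions $G(Z_m(v)v)$ and $G(\overline{Z_m(v)}v)$ vanishes on the connected unit sphere. Hence one of them vanishes identically.
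\end{proof}

Consider the function $\Psi(z,u)=e^{izh_H(u)}G(zu)$. By Theorem~\ref{t:Tit},
\begin{equation}\label{eq:prod}
\Psi=|E|e^{iz/2}P,\quad\mbox{where}\quad P(z,u)=P_0(z,u)\prod_{m\ge m_0}\Big(1-\frac z{\zeta_m(u)}\Big)\Big(1+\frac z{\overline{\zeta_m(u)}}\Big)
\end{equation}
and $P_0$ is the product of the factors $1-z/\zeta$ over the zeros with $|\zeta|<T_0$. The number of these zeros and the sums of their negative powers are given by contour integrals of the logarithmic derivative of $G(zu)$. So $P_0$ is a polynomial of constant degree whose coefficients are smooth in $u$.

\begin{lemma}\label{l:H} The body $H$ is of class $C^\infty_+$.
\end{lemma}

\begin{proof} Let $c_E$ be the centroid of $E$. Differentiating (\ref{eq:prod}) at $z=0$, we obtain
$$h_H(u)=c_E\cdot u+\tfrac12-i\,\partial_zP_0(0,u)+2\sum_{m\ge m_0}\frac{\Im\zeta_m(u)}{|\zeta_m(u)|^2}.$$
By (\ref{eq:zm}), every derivative of the $m$-th term of the series is $O(m^{-2})$. So $h_H$ is smooth on $\Gamma$, and hence on $\IR^n\setminus\{0\}$.

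It remains to show that the Hessian $Q$ of $h_H$ at $u\in\Gamma$ is positive definite on $u^\perp$. Let $p=\nabla h_H(u)$. For $x\in H(u,t)$ and small $v$, the inequality $x\cdot(u+v)\le h_H(u+v)$ yields
$$(x-p)\cdot v\le t+\tfrac12Q(v,v)+O(|v|^3).$$
Taking $|v|=\sqrt t$, we get $|x-p|=O(\sqrt t)$. Suppose that $Q(e,e)=0$ for a unit vector $e\in u^\perp$. Taking $v=\pm t^{1/3}e$, we get $|(x-p)\cdot e|=O(t^{2/3})$. Then $|H(u,t)|=o(t^N)$, which contradicts Lemma~\ref{l:cap}.
\end{proof}

\begin{lemma}\label{l:der} For every $\alpha$ we have $\partial_u^\alpha\Psi(\theta,u)=O(\log^{|\alpha|}\theta)$ as $\theta\to+\infty$, uniformly in $u\in\Gamma$.
\end{lemma}

\begin{proof} Take $Y>1+\sup_{m,u}|\Im z_m(u)|$. For large $k$ let $z$ be a boundary point of the rectangle $|\Re z-x_k|\le\pi$, $|\Im z|\le Y$. Its distance from all zeros of $P$ is at least $1$.

Let $\zeta$ be one of the zeros $\zeta_m,-\overline{\zeta_m}$. By (\ref{eq:zm}), each derivative of positive order of $\log(1-z/\zeta)$ with respect to $u$ is bounded by a constant multiple of
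$$\frac{|z|}{|\zeta|\cdot|\zeta-z|}+\frac1{|\zeta-z|^2}+\frac1{|\zeta|^2}.$$
The sum of these expressions over all such $\zeta$ is $O(\log|z|)$. The corresponding derivatives of $\log P_0$ are bounded. Hence $\partial_u^\alpha\log P=O(\log|z|)$ for $|\alpha|\ge1$. Since $|P|\le e^{|\Im z|/2}$, it follows that $\partial_u^\alpha P=O(\log^{|\alpha|}|z|)$ on the boundary of the rectangle. By the maximum principle the same bound holds inside it.
\end{proof}

For $u\in\Gamma$ and $s\in[0,1]$ put
$$X(u,s)=\nabla h_H(u)-s\nabla w(u).$$
These points fill the chord of $H$ that joins the boundary points with outer normals $u$ and $-u$. Observe that $X(-u,s)=X(u,1-s)$.

\begin{definition} A direction $u\in\Gamma$ is called {\em special} for a point $x\in H$ if $x=X(u,s)$ for some $s\in[0,1]$.
\end{definition}

\begin{lemma}\label{l:special} For every $x\in\partial^*E$ the direction $u_0=\nu(x)/w(\nu(x))$ is special for $x$.
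\end{lemma}

\begin{proof} Consider the function $\phi(u)=x\cdot u-h_H(u)$ on $\Gamma$. If $u_0$ is its critical point, then $x-\nabla h_H(u_0)=-s\nabla w(u_0)$ for some $s$. Taking the scalar product with $u_0$, we get $s=h_H(u_0)-x\cdot u_0\in[0,1]$, as required.

Assume that $u_0$ is not critical. Choose a smooth function $\eta\ge0$ with $\eta(u_0)>0$, supported so close to $u_0$ that $\phi$ has no critical points among the directions of its support. Let $k$ be the Schwartz function with $\widehat k=\eta$, and put
$$I(r)=\int\one_E(x-rv)k(v)\,dv=(2\pi)^{-n}\int G(\xi)e^{ix\cdot\xi}\eta(r\xi)\,d\xi.$$
By Subsection~\ref{ss:BV}, as $r\to0$ the first integral tends to
$$\int_{v\cdot u_0>0}k(v)\,dv=\frac i{2\pi}\int_0^\infty\eta(\lambda u_0)\frac{d\lambda}\lambda\ne0.$$
On the other hand, the substitution $\xi=\theta u$ with $u\in\Gamma$ gives
$$I(r)=\int_0^\infty\int_\Gamma e^{i\theta\phi(u)}\Psi(\theta,u)\eta(r\theta u)\,d\sigma(u)\,\theta^{n-1}d\theta,$$
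where $\sigma$ is a smooth measure. On the support of the integrand $\theta$ is comparable to $1/r$. Integrating by parts $n+1$ times in $u$ and applying Lemma~\ref{l:der}, we get $I(r)=O(r\log^{n+1}\frac1r)\to0$. This is a contradiction.
\end{proof}

By Lemma~\ref{l:H}, there is $s_0\in(0,\frac12)$ such that for each $s\in[0,s_0]$ the function $h_H-sw$ is the support function of a body $H_s$ of class $C^\infty_+$. The map $X(\cdot,s)$ parameterizes $\partial H_s$ by outer normals. Since $\partial_sX\cdot u=-1$, the map $X$ is a diffeomorphism of $\Gamma\times(0,s_0)$ onto the collar $U=\operatorname{int}H\setminus H_{s_0}$.

\begin{lemma}\label{l:collar} There is $\tau\in(0,s_0)$ such that $H\setminus E\subseteq H_\tau$.
\end{lemma}

\begin{proof} Let $x\in U\cap\partial^*E$. By Lemma~\ref{l:special}, $x=X(u,s)$ with $u$ parallel to $\nu(x)$. The points $X(u,s_0)$ and $X(u,1-s_0)=X(-u,s_0)$ belong to the convex set $H_{s_0}$, so $s\notin[s_0,1-s_0]$. Replacing $(u,s)$ by $(-u,1-s)$ if necessary, we can assume that $s<s_0$. Thus $\nu(x)$ is normal to the hypersurface $\partial H_s$ passing through $x$.

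Consequently, the distributional derivatives of $\one_E\circ X$ along $\Gamma$ vanish. As $\Gamma$ is connected, $\one_E\circ X$ is a function of $s$ alone. It has bounded variation and takes only the values $0$ and $1$, so it is constant on some interval $(0,\tau)$. The constant is $1$, because $H$ is the convex hull of $\supp E$.
\end{proof}

\section{Some regularity properties of the cavity}\label{s:cav}

We call $E'=H\setminus E$ the {\em cavity}. By Lemma~\ref{l:collar}, $h_H(u)-x\cdot u\in[\tau,1-\tau]$ for $x\in E'$ and $u\in\Gamma$. So Lemma~\ref{l:two}, applied to $H$, gives in each domain $\Omega(C,T)$
\begin{equation}\label{eq:ends}
\begin{aligned}
z^N\Psi&=a_H+O(|z|^Ne^{-\tau|\Im z|})&&\mbox{if }\Im z\ge0,\\
e^{-iz}z^N\Psi&=b_H+O(|z|^Ne^{-\tau|\Im z|})&&\mbox{if }\Im z\le0.
\end{aligned}
\end{equation}
For large real $x$ denote by $R(x,C)$ the rectangle with horizontal sides on the lines $\Im z=\pm C\log x$ and vertical sides on those lines $\Re z=x_m+\pi$ which are nearest to $x/2$ and to $2x$. It is contained in $\Omega(2C,T)$.

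\begin{lemma}\label{l:per} The sequence $(\e_m)$ is eventually periodic.
\end{lemma}

\begin{proof} Put $\e_m=0$ for $m<m_0$. For a smooth function $\beta$ on $\IR/\IZ$ let $\beta_j=\int_0^1\beta(t)e^{-2\pi ijt}dt$.

\begin{claim}\label{cl:gap} If $\beta$ is supported in the arc $(0,\tau/2)$, then $\sum_j\beta_j\e_{l+j}\to0$ as $l\to\infty$.
\end{claim}

\begin{proof} Fix $u\in\Gamma$ with $y=y(u)\ne0$ and put
$$\psi(z)=\int_0^{\tau/2}\frac{\beta(t)}{e^{-yt}-e^{yt}}\,e^{-izt}dt.$$
Then $|\psi(z)|\le C_J(1+|z|)^{-J}\max\{1,e^{\tau\Im z/2}\}$ for all $J$, and $\int_\IR\psi=0$.

Take $C>2(N+2)/\tau$ and integrate $\psi(z-x)\,\partial_z\Psi/\Psi$ over the boundary of $R(x,C)$. On the vertical sides $\partial_z\Psi/\Psi=O(\log x)$ by (\ref{eq:prod}), so they contribute $O(x^{-\infty})$. By (\ref{eq:ends}) and Cauchy's estimates, on the upper side
$$\partial_z\Psi/\Psi=\ell(z)+O(x^{N-\tau C}),\quad\mbox{where}\quad\ell=\partial_za_H/a_H-N/z.$$
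The error term contributes $O(x^{N+1-\tau C/2})=o(1)$. The function $\ell$ is holomorphic and $O(1/x)$ in the whole rectangle. Moving the path to the real axis, we see that it contributes $o(1)$ too. The lower side is treated in the same way, with $\ell$ replaced by $i+\partial_zb_H/b_H-N/z$. The constant $i$ contributes $o(1)$ because $\int_\IR\psi=0$.

Now the residue theorem yields $\sum_{m\ge m_0}\psi(\zeta_m-x)\to0$ as $x\to\infty$. By (\ref{eq:zm}), we can replace $\zeta_m$ here by $x_m+i(1-2\e_m)y$. The Poisson summation formula gives $\sum_{m\in\IZ}\psi(x_m+iy-x)=0$. Subtracting, we obtain
$$\sum_m\e_m\big(\psi(x_m-x-iy)-\psi(x_m-x+iy)\big)\to0.$$
For $x=x_l$ the expression in the brackets equals $\beta_{m-l}$.
\end{proof}

We finish with an argument of Szeg\H o \cite{Sz}. Take a smooth function $\chi$ on $\IR/\IZ$, supported in $(0,\tau/2)$ and equal to $1$ on an open arc $J$. The arc $\{e^{2\pi it}:t\notin J\}$ has logarithmic capacity less than $1$. So there is a monic polynomial $p$ whose modulus on this arc is less than $1$, see \cite[\S5.5]{Ran}. The functions $(1-\chi(t))p(e^{2\pi it})^k$ tend to zero in $C^2$ as $k\to\infty$. Fix $k$ for which the moduli of the Fourier coefficients of this function have sum less than $\frac14$, and write $p(z)^k=z^d+\sum_{j<d}p_jz^j$. Applying Claim~\ref{cl:gap} to $\beta(t)=\chi(t)p(e^{2\pi it})^k$, we get
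$$\Big|\e_{l+d}+\sum_{j<d}p_j\e_{l+j}\Big|<\tfrac12\quad\mbox{for all large }l.$$
So $\e_{l+d}\in\{0,1\}$ is determined by the $d$ preceding terms, by a rule independent of $l$. Such a sequence is eventually periodic.
\end{proof}

Let $q$ be an eventual period of $(\e_m)$, and put $h_j=h_H-\frac jqw$ for $0\le j\le q$.

\begin{lemma}\label{l:exp} There are smooth functions $\sigma_{j,l}$ on $\IR^n\setminus\{0\}$, positively homogeneous of degree $-N-l$, such that for every $L$
$$\widehat{\one_{E'}}(\xi)=\sum_{j=0}^q\sum_{l<L}e^{-ih_j(\xi)}\sigma_{j,l}(\xi)+O(|\xi|^{-N-L})\quad\mbox{as }|\xi|\to\infty.$$
\end{lemma}

\begin{proof} For $0\le r<q$ put $\omega_r=\omega$ if $\e_m=0$ for all large $m\equiv r\pmod q$, and $\omega_r=\omega^*$ otherwise. The function
$$M(z,u)=\prod_{r=0}^{q-1}\big(1-e^{i(\omega_r-2\pi r)/q}\big)$$
has in $\Omega(C,T)$, for large $T$, simple zeros at the points $\zeta_m$ and no other zeros. Hence
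$$\Delta=z^N\Psi/M-a_H$$
is holomorphic there. We shall prove that $\Delta(x,u)=O(x^{-\infty})$ for real $x$. All estimates below are uniform in $u$.

Fix $L$ and take $C$ with $C/q\ge L$ and $\tau C\ge N+L$. On the upper side of $R(x,C)$ we have $M=1+O(x^{-L})$, so $\Delta=O(x^{-L})$ by (\ref{eq:ends}). On the lower side $M=e^{iz}d\cdot(1+O(x^{-L}))$, where
$$d=(-1)^q\exp\Big(\frac iq\sum_{r=0}^{q-1}(\omega_r-z-2\pi r)\Big)$$
is an elliptic symbol. So there $\Delta=f+O(x^{-L})$ for the symbol $f=b_H/d-a_H$. On the vertical sides $\Re\omega_r$ is within $o(1)$ of an odd multiple of $\pi$. Therefore $|M|$ is bounded from below there, and $\Delta$ is bounded by a power of $x$.

The weight $W(z)=\exp(-(z-x)^2/x)$ satisfies $|W(z)|\le2\exp(-(\Re z-x)^2/x)$ in $R(x,C)$ for large $x$. In particular, $\Delta W$ and $fW$ are $O(x^{-\infty})$ on the vertical sides. Apply Cauchy's theorem to $\Delta W$ in the rectangle, and then to $fW$ in its lower half. We obtain
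$$\int_{\IR\cap R(x,C)}fW\,dz=O(x^{1/2-L}).$$
If $f_l(u)$ is the first non-zero coefficient in the expansion of $f(\cdot,u)$, then this integral is asymptotic to $\sqrt\pi f_l(u)x^{1/2-l}$. Hence $f_l=0$ for all $l<L$. Thus $\Delta W=O(x^{-L})$ on the whole boundary of the rectangle, and $\Delta(x,u)=O(x^{-L})$ by the maximum principle.

Since $M$ is bounded on the real axis, $x^N\Psi=a_HM+O(x^{-\infty})$. Multiplying out, we see that $a_HM$ is the sum of the functions $e^{ijx/q}$, $0\le j\le q$, multiplied by symbols. This gives an expansion of the required form for $G(xu)=e^{-ixh_H(u)}\Psi(x,u)$. By Lemma~\ref{l:two}, $\widehat{\one_H}$ has such an expansion too, and $\widehat{\one_{E'}}=\widehat{\one_H}-G$.
\end{proof}

The expansion shows that moderate frequencies of $\one_{E'}$ control all higher ones. We use this to prove that the cavity is nowhere too thin. By $B(p,r)$ we denote the ball with center $p$ and radius $r$.

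\begin{lemma}\label{l:thick} There are $c,A>0$ such that $|E'\cap B(p,r)|\ge cr^A$ for all $p\in\supp E'$ and all small $r>0$.
\end{lemma}

\begin{proof} Put $L=2n$ and $\delta=\frac1{4n}$. Take a smooth function $0\le\chi\le1$ with maximum $1$, supported in $B(p,r)$, where $r$ is small. Let $\varphi=\chi\one_{E'}$ and $V=|E'\cap B(p,r)|$. Below, $\|\chi\|$ is the $C^k$-norm of $\chi$ for a sufficiently large $k$ depending only on $n$. The constants do not depend on $\chi$, $p$ or $r$.

We first check that for unit vectors $v$ and large $\lambda$
\begin{equation}\label{eq:loc}
\widehat\varphi(\lambda v)=\sum_{j=0}^q\sum_{l<L}c_{j,l}(v)\lambda^{-N-l}e^{-i\lambda h_j(v)}+O(\|\chi\|\lambda^{-N-L})
\end{equation}
with some continuous functions $c_{j,l}$. Indeed,
$$\widehat\varphi(\lambda v)=(2\pi)^{-n}\int\widehat\chi(\eta)\,\widehat{\one_{E'}}(\lambda v-\eta)\,d\eta\quad\mbox{and}\quad\widehat\chi(\eta)=O\big(\|\chi\|(1+|\eta|)^{-k}\big).$$
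So the region $|\eta|>\lambda^{1/4}$ contributes only to the error term. For $|\eta|\le\lambda^{1/4}$ we apply Lemma~\ref{l:exp}. By Taylor's formula, $e^{-ih_j(\lambda v-\eta)}\sigma_{j,l}(\lambda v-\eta)$ equals
$$e^{-i\lambda h_j(v)}e^{i\nabla h_j(v)\cdot\eta}\Big(\sum_{l'<L}\lambda^{-N-l'}Q_{j,l,l'}(v,\eta)+O\big(\lambda^{-N-L}(1+|\eta|)^{2L}\big)\Big),$$
where the $Q_{j,l,l'}$ are polynomials in $\eta$ with coefficients smooth in $v$. Integrating against $\widehat\chi$ and extending the integrals of the main terms to all of $\IR^n$, we obtain (\ref{eq:loc}).

The numbers $h_j(v)$, $0\le j\le q$, are separated from each other uniformly in $v$. Consider the functions $t^{-1-l}e^{-i\Lambda th_j(v)}$ in $L^2[1,2]$. As $\Lambda\to\infty$, their Gram matrix tends, uniformly in $v$, to a fixed block-diagonal positive definite matrix. Since $\lambda^{-2N}\lambda^{n-1}=\lambda^{-2}$, integration of $|\widehat\varphi|^2$ over the shell $\Lambda\le|\xi|\le2\Lambda$ and Plancherel's theorem give, for all large $\Lambda$,
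$$\sum_{j,l}\|c_{j,l}\|_2^2\,\Lambda^{-1-2l}\le C\big(V+\|\chi\|^2\Lambda^{-1-2L}\big),$$
where the norms of $c_{j,l}$ are taken on the unit sphere. Applying (\ref{eq:loc}) once more, we conclude that
$$\int_{|\xi|\ge\Lambda^2}|\widehat\varphi|^2\le C\sum_{j,l}\|c_{j,l}\|_2^2\,\Lambda^{-2-4l}+C\|\chi\|^2\Lambda^{-2-4L}\le\frac C\Lambda\big(V+\|\chi\|^2\Lambda^{-1-2L}\big).$$
Since $|\widehat\varphi|\le V$, the integral of $|\widehat\varphi|^2$ over $|\xi|\le\Lambda^2$ is at most $C\Lambda^{2n}V^2$. Choose $\Lambda=V^{-\delta}$, which is large because $r$ is small. Then $\Lambda^{-1-2L}\le V$ and $\Lambda^{2n}V^2=V^{3/2}$. Hence
\begin{equation}\label{eq:DG}
\int_{E'}\chi^2\le C\|\chi\|^2V^{1+\delta}.
\end{equation}

Now we run De Giorgi's iteration. Let $r_m=(1+2^{-m})r/2$ and $V_m=|E'\cap B(p,r_m)|$. Apply (\ref{eq:DG}) to a function $\chi$ supported in $B(p,r_m)$ and equal to $1$ on $B(p,r_{m+1})$. This gives
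$$V_{m+1}\le C(2^m/r)^{2k}V_m^{1+\delta}.$$
Put $A=2k/\delta$ and $c=(2^AC)^{-1/\delta}$. If $V_0\le cr^A$, then by induction $V_m\le2^{-Am}V_0$. In this case $|E'\cap B(p,r/2)|=0$, which is impossible for $p\in\supp E'$.
\end{proof}

\section{Proof of Theorem~\ref{t:main2}}\label{s:main}

Let $K$ be of class $C^\infty_+$ and $g_E=g_K$. By Lemma~\ref{l:sym}, we can assume that $K$ is not centrally symmetric. By Lemma~\ref{l:H}, it suffices to show that the cavity $E'=H\setminus E$ is a null set.

Suppose that $S=\supp E'$ is not empty, and consider the function $f=g_H-g_E$. We have
$$|E'\cap(H+x)|\le f(x)\le|E'\cap(H+x)|+|H\cap(E'+x)|.$$
So $f$ vanishes outside the compact symmetric set $Z=(S-H)\cup(H-S)$. By Lemma~\ref{l:collar}, $Z$ lies in the interior of $D$. Choose a point $x_*\in Z$ of maximal norm. Then $x_*\ne0$, and by symmetry we can assume that $x_*=p-b$ with $p\in S$ and $b\in H$.

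Since $f=g_H-g_K$, Lemmas~\ref{l:gsmooth} and \ref{l:H} show that $f$ is $C^\infty$-smooth near $x_*$. It vanishes outside the ball $B(0,|x_*|)$, so all its derivatives vanish at $x_*$.

On the other hand, take a ball $B(b_0,\rho)\subseteq H$ and put $x_t=x_*+t(b-b_0)$ for small $t>0$. By convexity, $H$ contains the ball $B(b+t(b_0-b),t\rho)$, so $H+x_t$ contains $B(p,t\rho)$. By Lemma~\ref{l:thick},
$$f(x_t)\ge|E'\cap B(p,t\rho)|\ge c(t\rho)^A.$$
Thus $f$ does not vanish to infinite order at $x_*$. This contradiction shows that $E=H$.\qed

\section{Proof of Theorem~\ref{t:three}}\label{s:three}

Let $K\subset\IR^3$ be of class $C^2_+$ and $g_E=g_K$. By Theorem~\ref{t:LLSY}, it suffices to show that $E=H$.

The $C^2$-smooth function $w$ is the sum of the convex functions $h_H$ and $h_{-H}$. Hence $h_H$ is differentiable away from the origin, and
$$h_H(u+v)-h_H(u)-\nabla h_H(u)\cdot v\le C|v|^2$$
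for $u\in\Gamma$ and small $v$. As in the proof of Lemma~\ref{l:H}, this implies $H(u,t)\subseteq B(\nabla h_H(u),C\sqrt t)$. Moreover, $H(u,t)$ lies in the set $\Sigma_t$ of points of $H$ at distance at most $Ct$ from $\partial H$.

Let $e:\partial H\to\{0,1\}$ be the inner trace of $\one_E$, see \cite[\S3.8]{AFP}. We claim that $e=1$ almost everywhere. Otherwise $e$ vanishes on a compact set $Z\subseteq\partial H$ of positive area. Let $U$ be an open neighborhood of $Z$. Apply Lemma~\ref{l:cap} to the normal $u(x)\in\Gamma$ at almost every $x\in Z$, and integrate over $Z$. A given point belongs to $H(u(x),t)$ only for $x$ in a set of area $O(t)$. So for small $t$
$$ct^2\operatorname{area}(Z)\le Ct\,|E\cap U\cap\Sigma_t|.$$
By the basic property of traces,
$$\limsup_{t\to0}t^{-1}|E\cap U\cap\Sigma_t|\le C\int_{\overline U\cap\partial H}e\,dS.$$
The last integral tends to $0$ as $U$ shrinks to $Z$, which is a contradiction. Thus almost every point of $\partial H$ belongs to $\partial^*E$ and has the same normal for $E$ as for $H$.

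By \cite{Gal}, for every vector $v$ we have
$$\lim_{t\to0+}\frac{g_E(0)-g_E(tv)}t=\frac12\int_{\partial^*E}|\nu\cdot v|\,dS,$$
and the same formula holds for $K$. The cosine transform is injective on even measures. So every even continuous function of $\nu$ has equal integrals over $\partial^*E$ and over $\partial K$. In particular,
\begin{equation}\label{eq:area}
\int_{\partial H}w(\nu)\,dS\le\int_{\partial^*E}w(\nu)\,dS=\int_{\partial K}w(\nu)\,dS.
\end{equation}
For any convex body $L\subset\IR^3$ with $L-L=D$, the expansion in mixed volumes gives
$$|D|=2|L|+6V(L,L,-L)\quad\mbox{and}\quad\int_{\partial L}w(\nu)\,dS=3|L|+3V(L,L,-L).$$
So the last integral equals $2|L|+\frac12|D|$; this is a form of Blaschke's relation. Now (\ref{eq:area}) yields $|H|\le|K|=|E|$, and hence $E=H$.\qed

\section{Acknowledgements}

The idea of detecting special directions by comparing the smoothness of one invariant function on two objects also appears in the work of Banakh \cite{Ban}, who credits the special directions to Cabello S\'anchez. The use of Kobayashi's analytic branches of zeros to make the choice between $z_m$ and $\overline{z_m}$ independent of the direction (Lemma~\ref{l:pattern}) is due to Bianchi \cite{B16}. The last step of Lemma~\ref{l:per} is Szeg\H o's argument for power series with finitely many distinct coefficients \cite{Sz}, and the last step of Lemma~\ref{l:thick} is De Giorgi's iteration.

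\begin{thebibliography}{99}

\bibitem{AFP} L.~Ambrosio, N.~Fusco, D.~Pallara, {\em Functions of bounded variation and free discontinuity problems}, Oxford University Press, 2000.

\bibitem{AB} G.~Averkov, G.~Bianchi, {\em Confirmation of Matheron's conjecture on the covariogram of a planar convex body}, J. Eur. Math. Soc. {\bf 11} (2009), 1187--1202.

\bibitem{Ban} T.~Banakh, {\em Every $2$-dimensional Banach space has the Mazur--Ulam property}, Linear Algebra Appl. {\bf 632} (2022), 268--280.

\bibitem{BBD} C.~Benassi, G.~Bianchi, G.~D'Ercole, {\em Covariogram of non-convex sets}, Mathematika {\bf 56} (2010), 267--284.

\bibitem{B05} G.~Bianchi, {\em Matheron's conjecture for the covariogram problem}, J. London Math. Soc. (2) {\bf 71} (2005), 203--220.

\bibitem{B09} G.~Bianchi, {\em The covariogram determines three-dimensional convex polytopes}, Adv. Math. {\bf 220} (2009), 1771--1808.

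\bibitem{B16} G.~Bianchi, {\em The covariogram and Fourier--Laplace transform in $\mathbb C^n$}, Proc. London Math. Soc. {\bf 113} (2016), 1--23.

\bibitem{B23} G.~Bianchi, {\em The covariogram problem}, in: Harmonic Analysis and Convexity, Adv. Anal. Geom. {\bf 9}, De Gruyter, 2023, 37--82.

\bibitem{Gal} B.~Galerne, {\em Computation of the perimeter of measurable sets via their covariogram. Applications to random sets}, Image Anal. Stereol. {\bf 30} (2011), 39--51.

\bibitem{GGZ} R.J.~Gardner, P.~Gronchi, C.~Zong, {\em Sums, projections, and sections of lattice sets, and the discrete covariogram}, Discrete Comput. Geom. {\bf 34} (2005), 391--409.

\bibitem{Kob} T.~Kobayashi, {\em Asymptotic behaviour of the null variety for a convex domain in a non-positively curved space form}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. {\bf 36} (1989), 389--478.

\bibitem{Law} W.~Lawton, {\em Uniqueness results for the phase-retrieval problem for radial functions}, J. Opt. Soc. Amer. {\bf 71} (1981), 1519--1522.

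\bibitem{LLSY} Y.~Liu, X.~Lu, Q.~Sun, K.~Yang, {\em A solution to the covariogram problem in $\IR^3$}, preprint (2026), arXiv:2612.06120.

\bibitem{Mat} G.~Matheron, {\em Le covariogramme g\'eom\'etrique des compacts convexes de $\IR^2$}, Technical Report N-2/86/G, Centre de G\'eostatistique, \'Ecole des Mines de Paris, 1986.

\bibitem{Ran} T.~Ransford, {\em Potential theory in the complex plane}, Cambridge University Press, 1995.

\bibitem{Sch} R.~Schneider, {\em Convex bodies: the Brunn--Minkowski theory}, 2nd ed., Cambridge University Press, 2014.

\bibitem{Sz} G.~Szeg\H o, {\em \"Uber Potenzreihen mit endlich vielen verschiedenen Koeffizienten}, Sitzungsber. Preuss. Akad. Wiss. (1922), 88--91.

\bibitem{Tit} E.C.~Titchmarsh, {\em The zeros of certain integral functions}, Proc. London Math. Soc. (2) {\bf 25} (1926), 283--302.

\end{thebibliography}
\end{document}
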